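# Short proofs for linear non-Gaussian models with cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drton, Garrote-López, Nikov, Robeva and Wang characterized the directed graphs that define the same linear non-Gaussian model. They also showed that graphs with disjoint cycles can be learned from second and third moments. We give short, self-contained proofs of both results. The equivalence theorem follows from counting the outcomes of $n$ coin flips, without the Darmois–Skitovich theorem. The determinantal identities behind the algorithm all follow from one observation about products of linear forms, without trek expansions. The same argument extends their determinant criterion to all directed graphs.

## 1. The theorems

Let $G=(V,E)$ be a directed graph on $n$ vertices, without self-loops. A *model* on $G$ is a system of equations
$$X_j-\sum_{i\to j}\lambda_{ij}X_i=\varepsilon_j\quad(j\in V),\qquad\text{written } WX=\varepsilon .$$
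The matrix $W=I-\Lambda^{\mathsf T}$ is invertible, and the noises $\varepsilon_j$ are independent, centered and non-constant. We prove the three main results of [1]: its Theorem 3.5, Theorem 4.3 and Corollary 4.13.

### Equivalence

Let $\mathcal P(G)$ be the set of laws of $X$ over all models on $G$ whose edge weights are all nonzero. Our proof is the same whether or not the noises are required to be non-Gaussian. In such a model, row $j$ of $W$ has support
$$N_G(j)=\{j\}\cup\{i: i\to j\}.$$

Call a permutation $\pi$ of $V$ *admissible* if $j\in N_G(\pi(j))$ for every $j$. This says that each nontrivial cycle of $\pi$ is a directed cycle of $G$. In the words of [1], $\pi$ "factors according to vertex-disjoint cycles". Define the graph $\pi(G)$ by
$$N_{\pi(G)}(j)=N_G(\pi(j)).$$
As in [1], this reverses the cycles of $\pi$ and redirects the edges entering their vertices.

**Theorem 1.** *$\mathcal P(G)=\mathcal P(G')$ if and only if $G'=\pi(G)$ for an admissible $\pi$. Moreover, for each model $(W,\varepsilon)$ on $G$ with nonzero weights, $\pi$ determines a unique model $(W',\varepsilon')$ on $G'$ whose equation $j$ is a multiple of the original equation $\pi(j)$. This model has nonzero weights and the same solution $X$.*

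### Two determinants

For the next two theorems, assume finite third moments. The *parameters* are the weights $\lambda_{ij}$, now allowed to be zero, and the moments $\sigma_j=\mathbb E\varepsilon_j^2>0$ and $\kappa_j=\mathbb E\varepsilon_j^3\in\mathbb R$. We write $\equiv0$ for "zero for all parameters". *Generic* means outside a proper algebraic subset.

Put $s_{ij}=\mathbb E X_iX_j$ and $t_{ijk}=\mathbb E X_iX_jX_k$. For fixed distinct vertices $u,v$, define the column vectors
$$m_{ij}=(s_{ij},\ t_{uij},\ t_{vij})^{\mathsf T}$$
and the determinants
$$\delta_2(u,v)=\det\begin{pmatrix}s_{uu}&s_{uv}\\ t_{uuu}&t_{uuv}\end{pmatrix},\qquad
\delta_3(u,v)=\det(m_{uu},m_{uv},m_{vv}).$$
Thus $\delta_2$ is the upper left minor of the matrix defining $\delta_3$.

A *fork* for $u,v$ is a pair of directed paths from a vertex $\ell\notin\{u,v\}$, one to $u$ and one to $v$, meeting only at $\ell$. In [1] this is a "simple trek with non-empty sides".

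**Theorem 2.** *Let $G$ be any directed graph, and let $u\ne v$.*

*(a) $\delta_2(u,v)\equiv0$ if and only if $u,v$ have no fork and $v$ is not an ancestor of $u$.*

*(b) $\delta_3(u,v)\equiv0$ if and only if $u,v$ have no fork.*

In [1], part (a) says "no common ancestors". The proof of Lemma A.2 there reads this as "no fork". That reading is necessary, since $\delta_2(u,v)\equiv 0$ for the graph $\ell\to u\to v$.

### The algorithm

A graph is *cycle-disjoint* if each vertex lies on at most one directed cycle. Its strong components are then single vertices or cycles without further edges. A *root* is a vertex without parents. A *root cycle* is a cycle that no edge enters from outside.

Write $R_{DF}=S_{DF}S_{FF}^{-1}$ for the coefficients in the regression of $X_D$ on $X_F$, where $S=(s_{ij})$. Write $X_{D\cdot F}=X_D-R_{DF}X_F$ for the residual.

Algorithm 1 of [1] takes the second and third moments as input. It repeats Steps A–D until no vertices remain, and then performs Step E.

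**A.** If some vertices $r$ satisfy $\delta_2(r,u)=0$ for all $u\ne r$, record each as a component and go to D.

**B.** Otherwise, let $\mathcal C$ consist of the maximal sets in which all distinct $u,v$ satisfy $\delta_3(u,v)=0$ and $\delta_2(u,v)\ne0$. Record each $C\in\mathcal C$ such that $\mathbb E[X_c^2X_{i\cdot C}]=0$ for all $c\in C$ and all $i$ in other members of $\mathcal C$.

**C.** Find the edges and weights inside each set $C$ just recorded.

- If $|C|\ge3$, join $u,v$ when $(S_{CC}^{-1})_{uv}\neq0$, and orient the resulting cycle either way. For consecutive vertices $u\to v\to w$, set
$$\lambda_{uv}=\frac{\det(m_{uv},m_{uw},m_{vw})}{\det(m_{uu},m_{uw},m_{vw})}.\tag{1}$$
- If $C=\{u,v\}$, set $\lambda_{uv}=x_1$ and $\lambda_{vu}=1/x_2$, where $x_1,x_2$ are the roots, in either order, of
$$\det\begin{pmatrix}1&x&x^2\\ s_{uu}&s_{uv}&s_{vv}\\ t_{uuu}&t_{uuv}&t_{uvv}\end{pmatrix}.\tag{2}$$

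**D.** Remove the vertices just recorded. Replace the remaining variables by their residuals after regression on the removed ones.

**E.** For each component $D$, let $F$ be the union of the components recorded before it. Let $W'_{DD}$ be the block given by Step C, or $(1)$ for a single vertex. Set $W'_{DF}=-W'_{DD}R_{DF}$, using the original variables. Set all other blocks of $W'$ to zero.

Formulas (1) and (2) are those of [1, Theorem 4.11]. We use the determinants from its proof, because the expanded denominator in its statement is printed with the opposite sign.

**Theorem 3.** *Let $G$ be cycle-disjoint, with generic parameters. The algorithm returns a graph $G'$ with $\mathcal P(G')=\mathcal P(G)$, together with the weights of a model on $G'$ whose solution is $X$. Theorem 1 then gives the whole equivalence class.*

## 2. Previous proofs and what is new

**Equivalence.** Lacerda, Spirtes, Ramsey and Hoyer [2] obtained equivalent cyclic models by permuting and rescaling equations. The easy half of our proof is that construction.

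For the converse, [1] invokes the Darmois–Skitovich theorem, which underlies the identifiability of independent component analysis (ICA) [3]. The later description by perfect matchings [4] and the extension to latent variables [5] also start from ICA identifiability. The simplest general proofs of that identifiability that we know differentiate log-densities or log-characteristic functions [6, 7].

Our observation is that Theorem 1 needs none of this. It compares two *sets* of laws, so it is enough to test one well-chosen law. For coin-flip noise the test is a count. The related idea of separating sources by the shape of their support appears in [8].

**Discovery.** The determinant $\delta_2$ was used for acyclic graphs by Wang and Drton [9]. The vanishing of $\delta_3$ in an unconfounded two-variable model is a case of a rank bound of Schkoda and Drton [10]. Recent work recovers the strong components of general graphs by other methods [11, 12].

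The only previous proofs of Theorems 2 and 3 that we know are in [1]. They expand the moments by the trek rule and treat vertices on a common cycle separately. They then decompose $3\times3$, $4\times3$ and $4\times5$ matrices into explicit rank-one summands.

We replace all these computations by Lemma 4 below. Pairs of linear forms in disjoint noises are a familiar tool in causal discovery, for example in [13]. Here the coefficients of their product give a kernel vector of the moment matrix. This also removes the assumption of disjoint cycles from Theorem 2. Our treatment of pruning, regression and the inverse covariance follows the ideas of [1] and is included in full.

## 3. Proof of Theorem 1

**Necessity.** Suppose $\mathcal P(G)=\mathcal P(G')$. Choose nonzero weights on $G$, small enough that $W$ is invertible. Let $\varepsilon$ be uniform on $\{-1,1\}^n$.

The law of $X=W^{-1}\varepsilon$ lies in $\mathcal P(G')$. So there is an invertible $W'$, with row supports $N_{G'}(j)$, such that $W'X$ has independent coordinates. Write $W'X=M\varepsilon$, where $M=W'W^{-1}$.

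Since $M$ is invertible, $M\varepsilon$ takes exactly $2^n$ values, and its coordinate $j$ takes $k_j\ge2$ values. Independence gives
$$k_1k_2\cdots k_n=2^n,$$
so every $k_j$ equals $2$.

A linear form with two or more nonzero coefficients takes at least three values on $\{-1,1\}^n$: start at a minimizer and flip two of the corresponding signs in turn. Hence each row of $M$ has exactly one nonzero entry.

Since $M$ is invertible and $W'=MW$, row $j$ of $W'$ is a nonzero multiple of row $\pi(j)$ of $W$, for some permutation $\pi$. Therefore
$$j\in N_{G'}(j)=N_G(\pi(j)).$$
So $\pi$ is admissible and $G'=\pi(G)$.

**Sufficiency and uniqueness.** Let $G'=\pi(G)$, and take any model on $G$ with nonzero weights. Admissibility says that $W_{\pi(j),j}\ne0$. So exactly one multiple of equation $\pi(j)$ gives $X_j$ the coefficient $1$, namely
$$W'_{ji}=\frac{W_{\pi(j),i}}{W_{\pi(j),j}},\qquad \varepsilon'_j=\frac{\varepsilon_{\pi(j)}}{W_{\pi(j),j}}.\tag{3}$$
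The new system is invertible and has the same solution. Its noises are independent, and its row supports are $N_{G'}(j)$. Hence $\mathcal P(G)\subseteq\mathcal P(G')$.

Since $j\in N_G(j)=N_{G'}(\pi^{-1}(j))$, the same argument with $\pi^{-1}$ gives the reverse inclusion. $\square$

## 4. Proof of Theorem 2

**Lemma 4.** *If $Y$ and $Z$ are linear combinations of disjoint sets of noises, then $\mathbb E[YZ]=0$ and $\mathbb E[X_iYZ]=0$ for every $i$.*

*Proof.* Expand in the noises. Each term is a multiple of $\varepsilon_a\varepsilon_b$ or $\varepsilon_a\varepsilon_b\varepsilon_c$ with $a\ne b$. Some noise occurs in it exactly once, so its mean is zero. $\square$

In terms of the vectors $m_{ij}$, the lemma says:
$$\text{if }\ YZ=\sum q_{ij}X_iX_j,\quad\text{then}\quad\sum q_{ij}\,m_{ij}=0.\tag{4}$$

**Vanishing.** Suppose $u,v$ have no fork. Let $U$ be the set of vertices with a directed path to $u$ that avoids $v$, including $u$ itself. Define $U'$ in the same way with $u$ and $v$ exchanged.

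These sets are disjoint. Otherwise, take the two paths from a common element. The last vertex of the first path that lies on the second would be the top of a fork.

The $|U|$ equations indexed by $U$ are linearly independent. They involve only the variables indexed by $U\cup\{v\}$. Eliminating the $|U|-1$ variables indexed by $U\setminus\{u\}$ leaves a nonzero form
$$Y=aX_u+bX_v$$
that is a combination of the noises in $U$. Likewise, some nonzero form $Z=cX_u+dX_v$ is a combination of the noises in $U'$. By (4),
$$ac\,m_{uu}+(ad+bc)\,m_{uv}+bd\,m_{vv}=0.$$
This relation is nontrivial, because a product of nonzero linear forms is nonzero. Hence $\delta_3(u,v)=0$.

If also $v$ is not an ancestor of $u$, then $X_v$ does not occur in the equations indexed by $U$, so $b=0$. Then $m_{uu}$ and $m_{uv}$ are dependent, and $\delta_2(u,v)=0$.

**Non-vanishing.** Take all $\sigma_j=1$. If there is a fork, give its edges weight $1$ and all other edges weight $0$. Let $\kappa_u=\kappa_v=1$, and let all other $\kappa_j$ be $0$. Then
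$$(m_{uu},m_{uv},m_{vv})=\begin{pmatrix}*&1&*\\1&0&0\\0&0&1\end{pmatrix},$$
so $\delta_2(u,v)=\delta_3(u,v)=-1$.

If $v$ is an ancestor of $u$, put the weights $1$ on a path from $v$ to $u$ instead. Let $\kappa_u=1$ be the only nonzero third moment. Then $s_{uv}=t_{uuu}=1$ and $t_{uuv}=0$, so $\delta_2(u,v)=-1$. $\square$

## 5. Proof of Theorem 3

Over all induced subgraphs of $G$, the algorithm has finitely many possible test quantities and denominators. Each is a rational function of the parameters. For generic parameters, each is therefore zero only if it is identically zero. We may also assume that all weights are nonzero.

**Step D preserves the setting.** Suppose no edge enters $F$ from $D=V\setminus F$. Then $W$ is block triangular, and
$$X_F=W_{FF}^{-1}\varepsilon_F,\qquad X_D=-W_{DD}^{-1}W_{DF}X_F+W_{DD}^{-1}\varepsilon_D.$$
The last term is centered and independent of $X_F$. Hence
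$$R_{DF}=-W_{DD}^{-1}W_{DF},\qquad X_{D\cdot F}=W_{DD}^{-1}\varepsilon_D.\tag{5}$$
So removing roots or root cycles leaves the model on the induced subgraph, with its parameters unchanged. It suffices to check one round of Steps A–C.

**Step A finds the roots.** This is Theorem 2(a). A root has no other ancestor and is not the end of a fork. If $r$ has a parent $u$, then $\delta_2(r,u)\not\equiv0$.

**Step B finds the root cycles.** There is now no root, so every vertex is reachable from a root cycle.

By Theorem 2, we have $\delta_3(u,v)=0$ with both $\delta_2(u,v)$ and $\delta_2(v,u)$ nonzero exactly when $u,v$ lie in the same strong component and have no fork. Two vertices of a root cycle have no fork, since its top would need two children in the cycle. So $\mathcal C$ contains every root cycle, and its other members are disjoint from all root cycles.

A root cycle $C$ passes the test, because by (5) each residual $X_{i\cdot C}$ is centered and independent of $X_C$.

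Let $C$ be any other member of $\mathcal C$. Choose a path from a vertex $i$ of a root cycle to some $c\in C$, meeting $C$ only at $c$. Use the parameters from the end of Section 4 on this path. The other variables in $C$ are then independent of $(X_i,X_c)$, so
$$\mathbb E[X_c^2X_{i\cdot C}]=t_{cci}-\frac{s_{ci}}{s_{cc}}\,t_{ccc}=-\frac1{s_{cc}}\ne0.$$
Hence $C$ fails the test for generic parameters.

**Step C finds the equations of a root cycle $C$, up to reversal.** These equations involve only $X_C$.

*Length at least three.* We have
$$(S_{CC}^{-1})_{uv}=\sum_{j\in C}W_{ju}W_{jv}/\sigma_j.$$
For $u\ne v$, this sum has exactly one nonzero term if $u,v$ are adjacent, and none otherwise. So the undirected cycle is found.

Let $u\to v\to w$ be consecutive, and put $\lambda=\lambda_{uv}$. Let $\gamma$ be the product of the weights on the path from $w$ to $u$, which avoids $v$. Substituting along this path shows that $Y=X_u-\gamma X_w$ does not involve $\varepsilon_v$. On the other hand, $Z=X_v-\lambda X_u$ equals $\varepsilon_v$. By (4),
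$$m_{uv}=\lambda\,m_{uu}-\gamma\lambda\,m_{uw}+\gamma\,m_{vw}.$$
Cramer's rule gives (1), provided its denominator is not identically zero.

To check this, take $\lambda=0$ and all other weights and all variances equal to $1$. Let $\kappa_u=\kappa_v=1$ be the only nonzero third moments. Then $X_v=\varepsilon_v$, $X_w=\varepsilon_v+\varepsilon_w$ and $X_u=\sum_{j\in C}\varepsilon_j$. The denominator is
$$\det\begin{pmatrix}|C|&2&1\\2&1&1\\1&1&1\end{pmatrix}=-1.$$

By Theorem 1, the reversed cycle has the same set of laws. So for that orientation too the denominator is generically nonzero, and (1) returns the reversed weights given by (3).

*Length two.* Put $\lambda=\lambda_{uv}$ and $\mu=\lambda_{vu}$. Apply (4) to
$$\varepsilon_u\varepsilon_v=(X_u-\mu X_v)(X_v-\lambda X_u).$$
It shows that the nonzero vector $(-\lambda,\,1+\lambda\mu,\,-\mu)$ is orthogonal to the last two rows in (2). Its product with the first row is $(1-\mu x)(x-\lambda)$.

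So (2) vanishes at $\lambda$ and at $1/\mu$. These are distinct, since $1-\lambda\mu=\det W_{CC}\neq0$. They are the only roots, since the leading coefficient is $\delta_2(u,v)\ne0$. One ordering of the roots returns the weights $(\lambda,\mu)$. The other returns $(1/\mu,1/\lambda)$, which is their reversal by (3).

**Step E finds the remaining edges.** Each round records at least one component, so the loop ends with all strong components in a topological order.

Let $\pi$ be the product of the cycles of $G$ that Step C reversed, and define $W'$ by (3). Its diagonal blocks are those used in Step E. Since $\pi$ preserves each component, $W'$ is block triangular in the recorded order.

Apply (5) to the equations of $W'X=\varepsilon'$ indexed by $F\cup D$. This gives $W'_{DF}=-W'_{DD}R_{DF}$. So the algorithm returns exactly $W'$, whose graph $\pi(G)$ is equivalent to $G$ by Theorem 1. $\square$

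## Appendix: other classes of noise

The proofs above are complete without this appendix. It covers two variants of Theorem 1.

**Noise with a density.** If $\mathcal P(G)$ is restricted to such noise, take $\varepsilon$ uniform on $[-1,1]^n$ in Section 3. By independence, the support $M[-1,1]^n$ is a product of intervals. The map $M$ sends vertices to vertices. So each row of $M$ again takes two values on $\{-1,1\}^n$, and the proof continues as before.

**One fixed law.** The Darmois–Skitovich argument in [1] also shows that every representation of a given law with non-Gaussian noises comes from some $\pi$. By Section 3, this needs only the following classical fact. We prove it by a first-derivative version of the method of Theis [6].

*Let $\varepsilon$ have independent, centered, non-constant, non-Gaussian coordinates. If $M$ is invertible and $M\varepsilon$ has independent coordinates, then each row of $M$ has exactly one nonzero entry.*

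*Proof.* Let $\varphi_j$ and $\psi_i$ be the characteristic functions of $\varepsilon_j$ and $(M\varepsilon)_i$. Then $\prod_i\psi_i(y_i)=\prod_j\varphi_j(x_j)$ whenever $x=M^{\mathsf T}y$.

Fix $i$ and write $y_i=\sum_jc_jx_j$. The functions $f_j=\varphi_j'/\varphi_j$ and $g=\psi_i'/\psi_i$ are continuous near $0$ and vanish at $0$. Logarithmic differentiation in $y_i$ gives
$$g\Big(\sum_jc_jx_j\Big)=\sum_jM_{ij}f_j(x_j)\qquad\text{for all small }x.$$
In particular $g(c_jx_j)=M_{ij}f_j(x_j)$. Since $\varepsilon_j$ is non-constant, $f_j$ does not vanish identically near $0$. So $M_{ij}\ne0$ implies $c_j\ne0$.

If two entries $M_{ij},M_{ik}$ were nonzero, the display would make $g$ additive, hence linear, near $0$. Then $f_j$ would be linear and $\varphi_j(x)=e^{\beta x^2}$ near $0$. So $\varepsilon_j$ would have the moments of a Gaussian. These determine the law, which is a contradiction. $\square$
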